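# Entangled Mean Estimation with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ independent points in $\mathbb R^D$ with a common mean and arbitrary unknown covariances, $m$ of which are bounded by a matrix $\Sigma$. Diakonikolas, Kane, Liu and Pittas found the optimal error when $\Sigma$ is known. We show that when $\Sigma$ is unknown and $m\gtrsim D\log N$, the minimax error in its Mahalanobis norm is, up to logarithmic factors,
$$\sqrt{\frac Dm}+\frac{N^{1/6}}{m^{2/3}}+\frac{D\sqrt N}{m^2}.$$
The factor $D$ in the last term is the price of not knowing $\Sigma$. One parameter-free estimator attains this rate for all Gaussian, and all symmetric log-concave, samples. Its error is sub-Gaussian with a separate guarantee in every direction, and heterogeneity degrades it in at most two dimensions. The estimator is not efficient, and under a standard lattice assumption this is unavoidable: polynomial-time estimators cannot guarantee even error $N^{100}$, in regimes where the minimax error tends to zero. The main tool is an adaptive least-squares procedure that merges univariate estimates into one vector without the $\sqrt D$ loss of a union bound.

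## 1 Introduction

Measurements of one quantity often come from sources whose precisions differ and are not recorded. In *entangled* mean estimation, each source supplies a single sample, so no individual precision can be estimated. The goal is to benefit from the precise samples without knowing which they are.

**Prior Work.** The Gaussian problem was introduced in [CDKL14]. The standard benchmark is the subset-of-signals model [LY20], in which $m$ of the $N$ samples have variance at most $1$. In one dimension the optimal error is, up to logarithms,
$$f(m)=\frac{N^{1/6}}{m^{2/3}}+\frac{\sqrt N}{m^2}$$
[LY20, CV24]. Diakonikolas, Kane, Liu and Pittas [DKLP25] treated $\mathbb R^D$ under the assumption that $m\ge\tilde\Omega(D)$ covariances are at most $I$. They gave a polynomial-time algorithm with the optimal error $\tilde O(\sqrt{D/m}+f(m))$.

**Entangled Mean Estimation with Unknown Covariance.** In one dimension the bound $1$ is only a choice of units. In $\mathbb R^D$ the bound $I$ also tells the algorithm the shape of the good noise. If the good sources are very precise along some unknown linear combinations of the coordinates, a Euclidean guarantee does not reflect this. We therefore study the affine-invariant problem.

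**Definition 1.1.** An *instance* consists of independent points $x_1,\dots,x_N\in\mathbb R^D$, where $x_i$ has a log-concave density symmetric about $\mu$ and covariance $\Sigma_i\succ0$. It is *Gaussian* if every $x_i$ is. It has *$m$ signals for $\Sigma$* if $\Sigma_i\preceq\Sigma$ for at least $m$ indices. The estimator is given only the points.

The natural loss is $\|\Sigma^{-1/2}(\hat\mu-\mu)\|_2$. The usual remedy of first estimating $\Sigma$ is not available, since the signals are an unmarked minority. This leads to the following question.

> *How accurately can the common mean be estimated when nothing is known about the covariances, and can that accuracy be reached in polynomial time?*

We answer the first part up to logarithmic factors. We answer the second negatively, under a lattice assumption.

### 1.1 Main Results

Let $L=\log N$ and $\|v\|_\Sigma=\sqrt{v^\top\Sigma v}$. Let $\sigma_m(v)$ be the $m$-th smallest of the numbers $\|v\|_{\Sigma_i}$, and put
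$$F(m)=\frac{N^{1/6}}{m^{2/3}}+\frac{D\sqrt N}{m^2}.$$
Let $p_v$ be the sum over $i$ of the densities of $\langle v,x_i-\mu\rangle$. The information that this marginal carries about a shift by $\Delta$ is
$$H_v(\Delta)^2=\int\Big(\sqrt{p_v(t)}-\sqrt{p_v(t-\Delta)}\Big)^2dt .$$

**Theorem 1.2 (Estimation in Every Direction).** *There is an absolute constant $C$ for which Algorithm 1 satisfies the following. For every instance with $N\ge CDL$, there are an event $\mathcal E$ of probability at least $1-N^{-5}$ and a deterministic norm $\rho$ such that*
$$\mathbf E\big[\mathbf 1_{\mathcal E}\,e^{\langle v,\hat\mu-\mu\rangle}\big]\le e^{CL^2\rho(v)^2}\qquad\text{for all }v\in\mathbb R^D. \tag{1}$$
*For every $m$ with $CDL\le m\le N$:*

*(a) $\rho(v)\le CL\,\sigma_m(v)F(m)$ for all $v$.*

*(b) If there are $m$ signals for $\Sigma$, then $\rho(v)\le C\|v\|_\Sigma/\sqrt m$ on a subspace of codimension at most two.*

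*(c) If the instance is Gaussian, then $\rho(v)\le CL^2\Delta/H_v(\Delta)$ for all $v$ and $\Delta>0$ with $H_v(\Delta)^2\ge CDL^5$.*

*In particular, if there are $m$ signals for $\Sigma$, then with probability at least $0.99$,*
$$\|\Sigma^{-1/2}(\hat\mu-\mu)\|_2\le CL^2\Big(\sqrt{D/m}+F(m)\Big). \tag{2}$$

In part (a), both the signals and their number may depend on $v$. Once $m\ge D^{3/4}N^{1/4}$ we have $F(m)\asymp f(m)$. One vector then attains the optimal univariate rate, up to logarithms, in each fixed direction. Part (b) says that outside two dimensions it is as accurate as the average of the signals, again up to logarithms. Part (c) is an instance-wise bound: $\Delta/H_v(\Delta)$ is a finite-difference version of the Cramér–Rao bound for the marginal.

**Theorem 1.3 (Statistical Lower Bound).** *Let $D\ge2$. Suppose an estimator satisfies $\|\Sigma^{-1/2}(\hat\mu-\mu)\|_2\le R$ with probability at least $0.9$, for every $\Sigma$ and every Gaussian instance with $m$ signals for $\Sigma$. If $\max(D,C)\le m\le N$, then*
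$$R\gtrsim\sqrt{D/m}+F(m).$$
*If $m<D$ and $N\ge2m$, no finite $R$ is possible.*

Up to logarithms, ignorance of $\Sigma$ therefore costs nothing exactly when $m\gtrsim\min\{D^{3/4}N^{1/4},(DN)^{1/3}\}$. It costs a full factor of $D$ when $N\ge m^4$.

Its computational cost is much larger. The next theorem assumes hardness of continuous learning with errors (Assumption 8.1). This follows from the quantum hardness of approximating worst-case lattice problems within polynomial factors [BRST21].

**Theorem 1.4 (Computational Lower Bound).** *Suppose Assumption 8.1 holds. Fix $\epsilon\in(0,1/2]$ and integers $a\ge2$, $k\ge1$. Let $N=D^a$ and $m=\lceil N/D^\epsilon\rceil$. No polynomial-time estimator achieves either of the following for all large $D$.*

*(i) The guarantee in Theorem 1.3 with $R=N^k$.*

*(ii) Euclidean error at most $10^{-5}N^{-2}$, with probability $0.9$, on each member of a certain family of Gaussian instances on which Algorithm 1 has Euclidean error at most $N^{-k}$ with probability $0.99$.*

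For these parameters the bound (2) tends to zero. Part (ii) shows that the gap is not caused by the choice of loss: no efficient estimator is instance-optimal in Euclidean norm within a polynomial factor.

### 1.2 Brief Overview of Techniques

It is natural to estimate every projection $\langle v,\mu\rangle$ and then look for a vector consistent with the estimates. This requires a union bound over directions and loses a factor $\sqrt D$. The algorithm of [DKLP25] avoids the loss by rejection sampling in the known Euclidean geometry.

We instead split the data into about $D$ batches. A univariate estimate from one batch is exactly symmetric about its target. Averaging over batches should therefore recover the factor $\sqrt D$, provided each batch yields a vector that is good in all directions.

A least-squares fit to the univariate estimates does not provide this, because their errors are correlated. For example, errors $\pm\operatorname{sign}\langle v,w\rangle$ on the unit sphere give a fitted error of order $\sqrt D$ along $w$. We choose the least-squares weights online, favoring directions in which earlier fits fluctuated. A log-determinant potential shows that after $D$ batches the mean squared fluctuation is bounded in every direction.

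The univariate estimates are modes of one- and three-dimensional projections. One-dimensional projections give parts (a) and (c) of Theorem 1.2. Three-dimensional projections give part (b): every three-dimensional space of directions contains one that can be estimated at rate $1/\sqrt m$.

Both lower bounds place the signals near a hidden hyperplane. A second group of samples forces the estimator to report its intercept. A second moment calculation shows that the hyperplane can be statistically invisible, and continuous LWE makes it computationally invisible even when it is very thin.

### 1.3 Related Work

**Entangled estimation.** Modal estimators for this problem were studied in [PJL22, DLLZ23]. Univariate guarantees in terms of Hellinger distance were proved in [CV25, HSS26]. Theorem 1.2(c) is a multivariate guarantee of that kind, and our use of square roots of counts follows [CV25]. The survey [MSB+26] asks whether polynomial-time algorithms can attain optimal rates in heterogeneous high-dimensional models.

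**Heteroskedastic regression.** Compton and Schramm [CS26] study regression with a well-conditioned design and unknown noise variances. Their Euclidean lower bound is $\sqrt D\,F(m)$, with the same transition at $m=D^{3/4}N^{1/4}$. Our hidden-hyperplane instance is related to their planted regression problem. They conjecture a computational gap for Gaussian designs and give statistical query evidence. Theorem 1.4 concerns a different model and does not settle that conjecture.

**Further related work.** Direction-dependent accuracy for i.i.d. data was introduced by Lugosi and Mendelson [LM20]. Their bound holds for all directions simultaneously and has an additive global term. Ours holds for each fixed direction and has no such term. Our merging procedure combines optimal design [KW60], the log-determinant regularizer from online learning [Chr14, ACLR15], and an inequality for conditionally symmetric martingales [dlP99]. The view of continuous LWE as a source of hidden parallel hyperplanes is from [BRST21].

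## 2 The Merging Algorithm and Proof Roadmap

A *window* is a matrix $A\in\mathbb R^{r\times D}$ of rank $r\in\{1,3\}$. For $I\subseteq[N]$ and $y\in\mathbb R^r$, let
$$n_I(A,y)=\#\{i\in I:\|Ax_i-y\|_2\le1\}.$$
For a bounded spanning set $S\subset\mathbb R^D$, let $\|\cdot\|_S$ be the norm whose unit ball is the closed convex hull of $S\cup-S$. Fix a large absolute constant $C_0$, and set
$$\eta_0=C_0\sqrt L,\qquad \eta=\sqrt D\,\eta_0,\qquad p=\frac1{8D}.$$

**Algorithm 1: EntangledMean$(x_1,\dots,x_N)$**

1. *Split.* Put each index in $I_0$ independently with probability $1/2$, and call the remainder $P_0$. For $t=1,\dots,2D$, move each index of $P_{t-1}$ to $I_t$ independently with probability $p$, and call the remainder $P_t$. Give each index an independent uniform label in $[0,1)$.
2. *Certify.* For a window $A$ and $s\ge20\eta$, call $(A,s)$ *certified* if the set
$$\Big\{y:\sqrt{n_{I_0}(A,y)}\ge\max_{y'}\sqrt{n_{I_0}(A,y')}-s\Big\}$$
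has diameter at most $128$. Put $J=\lfloor ps^2/(25\eta_0^2)\rfloor$ and $\kappa=\sqrt J/(400\eta_0)$. Let $S_0$ consist of the vectors $\kappa A^\top u$ with $(A,s)$ certified and $\|u\|_2=1$.
3. *Thin.* Let $S\subseteq S_0$ be a maximal set with pairwise distances greater than $1/2$ in $\|\cdot\|_{S_0}$. Fix a representation $\kappa A^\top u$ for each $v\in S$.
4. *Measure.* For each $v\in S$ and $t\ge1$, cut $I_t$ into $J$ parts according to the labels, using intervals of length $1/J$. On each part $I$, compute the midpoint of the range of $\langle u,y\rangle$ over the maximizers $y$ of $n_I(A,\cdot)$. Let $Y_t(v)$ be $\kappa$ times the average of these $J$ numbers.
5. *Warm start.* Find $\theta$ such that, for every $v\in S$, $\langle v,\theta\rangle$ is within $1/2$ of the median of $Y_1(v),\dots,Y_D(v)$.
6. Return Merge$(S,\theta,Y_{D+1},\dots,Y_{2D})$.

An empty part contributes $0$ in Step 4. If Step 3 or Step 5 cannot be carried out, the output is $0$. All choices can be made measurably by restricting $A,s,u$ to countable dense sets, which does not affect the analysis.

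**Algorithm 2: Merge$(S,\theta,Y_1,\dots,Y_B)$**

1. Let $\mathcal X=\operatorname{conv}\{vv^\top:v\in S\}$ and $Q_0=0$.
2. For $t=1,\dots,B$:
   - Let $X_t$ maximize $\operatorname{tr}(XQ_{t-1})+8\log\det X$ over $X\in\mathcal X$.
   - By Carathéodory's theorem, write $X_t=\mathbf E_{v\sim\nu_t}[vv^\top]$, with $\nu_t$ supported on at most $2D^2$ points of $S$.
   - Set $\mu_t=X_t^{-1}\mathbf E_{v\sim\nu_t}[v\,Y_t(v)]$ and $Q_t=Q_{t-1}+(\mu_t-\theta)(\mu_t-\theta)^\top$.
3. Return $\hat\mu=\frac1B\sum_t\mu_t$.

The level $s$ measures how clearly the peak of $n_{I_0}(A,\cdot)$ stands out. A clearer peak remains visible in smaller subsamples, which allows more averaging in Step 4. The factor $\kappa$ normalizes all measurements to have error at most $1/2$.

**Organization.** Section 3 collects preliminaries, and Section 4 analyzes Merge. Section 5 verifies its hypotheses and proves (1). Sections 6, 7 and 8 prove Theorems 1.2, 1.3 and 1.4.

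## 3 Preliminaries

### 3.1 Notation and Useful Facts

The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. We write $z_i=x_i-\mu$, and $\varphi_\sigma$ for the density of $\mathcal N(0,\sigma^2)$. Define
$$K_I(A,y)=\sum_{i\in I}\Pr[\|Ax_i-y\|_2\le1],\qquad K=K_{[N]}.$$

**Fact 3.1 ([And55, Pré73]).** *Let $z$ have an even log-concave density and let $A$ have full row rank. Then $Az$ has an even log-concave density, and $t\mapsto\Pr[\|Az-ty\|_2\le1]$ is non-increasing on $[0,\infty)$ for every $y$. In particular, $h\mapsto\Pr[|\langle v,z\rangle|\le h]$ is concave for $v\neq0$.*

The following form of uniform convergence is standard. A proof is in Appendix A.

**Lemma 3.2 (Square-Root Deviations).** *Let $I$ contain each element of a fixed set $P\subseteq[N]$ independently with probability $q\in(0,1]$, independently of the samples. With probability at least $1-N^{-20}$,*
$$\Big|\sqrt{n_I(A,y)}-\sqrt{qK_P(A,y)}\Big|\le\eta\qquad\text{for all }A,y.$$
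*For a fixed $A$, the same holds for all $y$ with $\eta_0$ in place of $\eta$.*

### 3.2 Prominence

For a nonnegative function $G(A,y)$, the *prominence* of $A$ at radius $R$ is
$$g_R(G,A)=\sqrt{G(A,A\mu)}-\sup_{\|y-A\mu\|_2\ge R}\sqrt{G(A,y)}.$$
If $|\sqrt{G'(A,y)}-c\sqrt{G(A,y)}|\le\varepsilon$ for all $y$, then
$$g_R(G',A)\ge c\,g_R(G,A)-2\varepsilon. \tag{3}$$

Put $g(A)=g_{64}(K,A)$ and $g_*=40\eta$. The norm in Theorem 1.2 is $\rho=\|\cdot\|_{S_*}$, where
$$S_*=\{g(A)A^\top u:\ g(A)\ge g_*,\ \|u\|_2=1\}.$$
The set $S_*$ is bounded, because $g\le\sqrt N$ and $K(A,A\mu)\to0$ as $\|A\|_2\to\infty$. It spans $\mathbb R^D$, because $g(v^\top/h)\to\sqrt N>g_*$ as $h\to\infty$. By definition,
$$\rho(A^\top u)\le1/g(A)\qquad\text{whenever }g(A)\ge g_*\text{ and }\|u\|_2=1. \tag{4}$$

## 4 Merging Univariate Estimates

The next lemma makes no assumption on how errors in different directions are correlated.

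**Lemma 4.1 (Merging).** *Let $S\subset\mathbb R^D$ be finite and spanning, let $B\ge D$, and suppose $|\langle v,\theta-\mu\rangle|\le1$ for all $v\in S$. Let $Y_t(v)=\langle v,\mu\rangle+e_t(v)$, where $e_t\in[-1,1]^S$ is adapted to a filtration $(\mathcal F_t)$. Assume that $e_t$ and $-e_t$ have the same law given $\mathcal F_{t-1}$. Then the output of Merge satisfies*
$$\mathbf E\,e^{\langle v,\hat\mu-\mu\rangle}\le e^{25\|v\|_S^2/B}\qquad\text{for all }v\in\mathbb R^D.$$

*Proof.* Put $\zeta_t=\mu_t-\theta$. The function $v\mapsto\langle v,\zeta_t\rangle$ is the projection in $L^2(\nu_t)$ of $v\mapsto Y_t(v)-\langle v,\theta\rangle$ onto the linear functions. The latter is bounded by $2$, so
$$\zeta_t^\top X_t\zeta_t\le4. \tag{5}$$

Define the potential
$$\Phi(Q)=\max_{X\in\mathcal X}\{\operatorname{tr}(XQ)+8\log\det X\}.$$
Fix a positive definite $X\in\mathcal X$, and let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of $X_t^{-1/2}XX_t^{-1/2}$. First-order optimality of $X_t$ gives
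$$\operatorname{tr}\big((X-X_t)(Q_{t-1}+8X_t^{-1})\big)\le0.$$
Therefore
$$\operatorname{tr}(XQ_{t-1})+8\log\det X\le\Phi(Q_{t-1})-8\sum_j(\lambda_j-1-\log\lambda_j).$$
Every term of the sum is nonnegative, and $\zeta_t^\top X\zeta_t\le4\lambda_1$ by (5). Hence
$$\Phi(Q_t)-\Phi(Q_{t-1})\le\max_{\lambda>0}\{4\lambda-8(\lambda-1-\log\lambda)\}=8\log2<6.$$

For $v\in S$, evaluate the objective defining $\Phi(Q_B)$ at $X=(vv^\top+X_1)/2$. Since $X\succeq X_1/2$,
$$\tfrac12v^\top Q_Bv+\Phi(0)-8D\log2\le\Phi(Q_B)\le\Phi(0)+6B.$$
So $\sum_t\langle v,\zeta_t\rangle^2\le24B$. Put $\xi_t=\mu_t-\mu=\zeta_t+(\theta-\mu)$. Then $\sum_t\langle v,\xi_t\rangle^2\le50B$ on $S$. By convexity, on every sample path,
$$\sum_t\langle v,\xi_t\rangle^2\le50B\|v\|_S^2\qquad\text{for all }v. \tag{6}$$

The design $\nu_t$ is $\mathcal F_{t-1}$-measurable, so $\xi_t=X_t^{-1}\mathbf E_{v\sim\nu_t}[v\,e_t(v)]$ is conditionally symmetric. With $a_t=\langle v,\xi_t\rangle/B$,
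$$\mathbf E\big[e^{a_t-a_t^2/2}\mid\mathcal F_{t-1}\big]=\mathbf E\big[\cosh(a_t)e^{-a_t^2/2}\mid\mathcal F_{t-1}\big]\le1.$$
Thus $\mathbf E\exp(\sum_t a_t-\frac12\sum_t a_t^2)\le1$, and (6) completes the proof. ∎

## 5 Symmetric Estimates from Certified Windows

Let $\mathcal F_t$ be generated by $I_0,\dots,I_t$ together with the labels and samples of the indices in these sets. Given $\mathcal F_t$, the samples in $P_t$ are independent and have their original laws.

### 5.1 Correctness of Certification

Let $\mathcal E_0\in\mathcal F_0$ be the event that $|\sqrt{n_{I_0}}-\sqrt{K/2}|\le\eta$ everywhere. By Lemma 3.2 it has probability at least $1-N^{-20}$.

**Lemma 5.1 (Certification).** *On $\mathcal E_0$:*

*(i) If $g(A)\ge g_*$, then $(A,g(A)/2)$ is certified.*

*(ii) If $(A,s)$ is certified, then $g_{200}(K,A)\ge\sqrt2(s-2\eta)$.*

*Proof.* (i) By (3), $g_{64}(n_{I_0},A)\ge g(A)/\sqrt2-2\eta>g(A)/2$. The set in Step 2 therefore lies within distance $64$ of $A\mu$. Also $g(A)/2\ge20\eta$.

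(ii) Let $M=\max_y\sqrt{n_{I_0}(A,y)}$. By Fact 3.1,
$$M\le\sqrt{K(A,A\mu)/2}+\eta\le\sqrt{n_{I_0}(A,A\mu)}+2\eta.$$
So $A\mu$ belongs to the set in Step 2, and no $y$ at distance at least $200$ from $A\mu$ does. For such $y$,
$$\sqrt{K(A,y)/2}<M-s+\eta\le\sqrt{K(A,A\mu)/2}+2\eta-s.\qquad∎$$

Every certified pair has $s\le\sqrt N$. Also $ps^2/\eta_0^2\ge50$, so
$$\frac{ps^2}{50\eta_0^2}\le J\le\frac{ps^2}{25\eta_0^2}\le N,\qquad \kappa\asymp\frac{s}{\sqrt D\,L}. \tag{7}$$
On $\mathcal E_0$, part (ii) shows that $S_0$ is bounded. Part (i) and (7) show that $S_0$ spans and that $\|v\|_{S_0}\lesssim\sqrt D\,L\,\rho(v)$.

A volume comparison gives $|S|\le5^D$. If $T$ is the unit ball of $\|\cdot\|_{S_0}$, maximality of $S$ gives $T\subseteq\operatorname{conv}(\pm S)+T/2$. Comparing support functions yields $T\subseteq2\operatorname{conv}(\pm S)$. Hence, on $\mathcal E_0$,
$$\|v\|_S\lesssim\sqrt D\,L\,\rho(v)\qquad\text{for all }v. \tag{8}$$

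### 5.2 Accuracy of One Round

The set $P_t$ contains each index independently with probability $q_t=(1-p)^t/2\ge3/8$. Call it *good* if $|\sqrt{K_{P_t}}-\sqrt{q_tK}|\le2\eta$ everywhere. Apply Lemma 3.2 twice to $n_{P_t}$, once unconditionally and once given $P_t$. This shows that $P_t$ is good with probability at least $1-2N^{-20}$.

**Lemma 5.2 (Symmetric Errors).** *On $\mathcal E_0$ there are adapted vectors $e_t\in[-1/2,1/2]^S$ that are conditionally symmetric given $\mathcal F_{t-1}$. Whenever $P_{t-1}$ is good, they satisfy*
$$\Pr\big[Y_t(v)\ne\langle v,\mu\rangle+e_t(v)\mid\mathcal F_{t-1}\big]\le N^{-18}\qquad\text{for each }v\in S.$$

*Proof.* Fix $v=\kappa A^\top u\in S$. Let $b_j$ be the midpoint computed on the $j$-th part, minus $\langle u,A\mu\rangle$. Put $b_j^*=b_j$ if that part is nonempty and $|b_j|\le200$, and $b_j^*=0$ otherwise. Let $e_t(v)=\frac\kappa J\sum_jb_j^*$ if this number lies in $[-1/2,1/2]$, and $e_t(v)=0$ otherwise.

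Reflecting the samples about $\mu$ reflects each set of maximizers about $A\mu$. Given $\mathcal F_{t-1}$, the set $I_t$ and its labels, the whole vector $e_t$ is therefore an odd function of $(z_i)_{i\in I_t}$. This proves symmetry.

Suppose $P_{t-1}$ is good. Lemma 5.1(ii), (3) and $s\ge20\eta$ give
$$g_{200}(K_{P_{t-1}},A)\ge\sqrt{3/4}\,(s-2\eta)-4\eta\ge s/2.$$
Each part $I$ contains each element of $P_{t-1}$ independently with probability $p/J$. By Lemma 3.2 for fixed $A$, together with (3) and (7), with probability at least $1-N^{-20}$,
$$g_{200}(n_I,A)\ge\sqrt{p/J}\cdot s/2-2\eta_0>0.$$
In that case $I$ is nonempty and every maximizer is within $200$ of $A\mu$, so $b_j=b_j^*$.

Given the parts, the $b_j^*$ are independent, symmetric and bounded by $200$. By Hoeffding's inequality, $|\frac\kappa J\sum_jb_j^*|>1/2$ has probability at most $2e^{-\eta_0^2/2}\le N^{-20}$. The total failure probability is at most $(J+1)N^{-20}\le N^{-18}$. ∎

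### 5.3 The Sub-Gaussian Bound

**Lemma 5.3.** *Inequality (1) holds on an event of probability at least $1-N^{-5}$.*

*Proof.* Work on $\mathcal E_0$. Call $(t,v)$ a *miss* if $P_{t-1}$ is good and $Y_t(v)\ne\langle v,\mu\rangle+e_t(v)$. Each miss has conditional probability at most $N^{-18}$.

The probability that some $v\in S$ has at least $D/2$ misses in the first $D$ rounds is at most $5^D2^DN^{-9D}\le N^{-8}$. Let $\mathcal E_1\in\mathcal F_D$ be the event that $\mathcal E_0$ holds, that $P_0,\dots,P_{D-1}$ are good, and that no such $v$ exists. On $\mathcal E_1$, every median in Step 5 is within $1/2$ of $\langle v,\mu\rangle$. So $\theta$ exists, and $|\langle v,\theta-\mu\rangle|\le1$ on $S$.

Let $\hat\mu^*$ be the output of Merge when it is given the values $\langle v,\mu\rangle+e_t(v)$ for $D<t\le2D$. Apply Lemma 4.1 conditionally on $\mathcal F_D$, with $B=D$. By (8),
$$\mathbf E\big[\mathbf 1_{\mathcal E_1}e^{\langle v,\hat\mu^*-\mu\rangle}\big]\le e^{CL^2\rho(v)^2}.$$

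In round $t$, this run reads at most $2D^2$ values, at points determined by $\mathcal F_{t-1}$. It therefore reads a miss with probability at most $2D^3N^{-18}$. Let $\mathcal E\subseteq\mathcal E_1$ be the event that all the $P_t$ are good and that no miss is read. On $\mathcal E$ the two runs agree by induction on $t$, so $\hat\mu=\hat\mu^*$. The failure probabilities sum to at most $N^{-5}$. ∎

## 6 Proof of Theorem 1.2

It remains to bound $\rho$, which is a deterministic problem. Since $g_*^2\asymp DL$, we may assume $m\ge100g_*^2$. For a fixed $v\neq0$, write
$$c(h)=\sum_i\Pr[|\langle v,z_i\rangle|\le h],\qquad g(h)=g(v^\top/h).$$
By (4), $\rho(v)\le h/g(h)$ whenever $g(h)\ge g_*$.

### 6.1 A Single Direction

**Lemma 6.1.** $\displaystyle\rho(v)\lesssim\sigma_m(v)\Big(\frac{N^{1/6}}{m^{2/3}}+\frac{DL\sqrt N}{m^2}\Big).$

*Proof.* Rescale so that $\sigma_m(v)=1$. For $j\ge0$, put
$$h_j=2\cdot3^j,\qquad c_j=c(h_j),\qquad \gamma_j=(3c_j-c_{j+1})/2.$$
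By concavity, every sample contributes a nonnegative amount to $\gamma_j$. Also $\gamma_j\le N$ and $c_j\le3^jc_0$. Chebyshev's inequality, applied to the $m$ samples with variance at most $1$ along $v$, gives $c_0\ge3m/4$ and $\gamma_0\ge5m/8$.

The interval $[h_j,3h_j]$ has total mass $c_j-\gamma_j$. By Fact 3.1, $g(h_j)\ge\sqrt{c_j}-\sqrt{c_j-\gamma_j}$. Hence
$$\gamma_j\le2g(h_j)\sqrt{c_j}\le2\cdot3^{j/2}g(h_j)\sqrt{c_0}. \tag{9}$$
Telescoping $3^{-j}c_j$ gives
$$c_0=\tfrac23\sum_{j\ge0}3^{-j}\gamma_j. \tag{10}$$

Let $s\ge g_*$ satisfy $s^2\le m/100$. If $g(h_0)\ge s$, then $\rho(v)\le2/s$. Otherwise (9) gives $c_0\gtrsim m^2/s^2$, and we split the sum in (10).

By (9), the terms with $g(h_j)<s$ contribute at most $3.2s\sqrt{c_0}$. This is at most $c_0/2$, because $c_0\ge75s^2$. The remaining terms have $g(h_j)\le h_j/\rho(v)$. Therefore
$$c_0\lesssim\sum_{j\ge0}\min\Big\{\frac{3^{j/2}\sqrt{c_0}}{\rho(v)},\ 3^{-j}N\Big\}\lesssim\Big(\frac{\sqrt{c_0}}{\rho(v)}\Big)^{2/3}N^{1/3},$$
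where we summed two geometric series on either side of their crossing point. Thus $\rho(v)\lesssim\sqrt N/c_0\lesssim s^2\sqrt N/m^2$.

In both cases $\rho(v)\lesssim1/s+s^2\sqrt N/m^2$. The choice $s=\max\{g_*,\,m^{2/3}N^{-1/6}/10\}$ is admissible and proves the lemma. ∎

### 6.2 All but Two Directions

**Lemma 6.2.** *Suppose there are $m$ signals for $\Sigma$. Every three-dimensional subspace contains a nonzero $v$ with $\rho(v)\le15\|v\|_\Sigma/\sqrt m$.*

*Proof.* Let the rows of $\Pi\in\mathbb R^{3\times D}$ be a basis of the subspace that is orthonormal for $\|\cdot\|_\Sigma$. Among invertible $3\times3$ matrices with $\|M\|_2\le1/3$, choose one maximizing
$$K(M\Pi,M\Pi\mu)\,|\det M|^{2/3}.$$
The maximum is attained, since the objective is continuous and tends to $0$ with $\det M$. Put $A=M\Pi$, $K_0=K(A,A\mu)$ and $a=\|M\|_2$.

Each signal has $\Pr[\|\Pi z_i\|_2\le3]\ge2/3$ by Markov's inequality. Comparison with $I/3$ gives
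$$K_0a^2\ge K_0|\det M|^{2/3}\ge2m/27,\qquad K_0\ge2m/3. \tag{11}$$

Fix a unit vector $u\in\mathbb R^3$, and let $U=2^{-1/2}(I-\frac{64}{65}uu^\top)$. The ellipsoid $\{y:\|Uy\|_2\le1\}$ contains the $65$ unit balls centered at $2ju$, $|j|\le32$, and these have disjoint interiors. By Fact 3.1,
$$65\,K(A,A\mu+64u)\le K(UA,UA\mu).$$
The matrix $UM$ is feasible, and $\det U=2^{-3/2}/65$. By maximality, the right side is at most $2\cdot65^{2/3}K_0$. Hence $K(A,A\mu+64u)\le K_0/2$.

This holds for every $u$, so Fact 3.1 and (11) give $g(A)\ge\sqrt{K_0}/4\ge g_*$. Now let $u$ be a top left singular vector of $M$ and put $v=A^\top u$. Then $\|v\|_\Sigma=a$. By (4) and (11), $\rho(v)\le4/\sqrt{K_0}\le15a/\sqrt m$. ∎

**Corollary 6.3.** *Under the same assumption, $\rho(v)\lesssim\|v\|_\Sigma/\sqrt m$ on a subspace of codimension at most two.*

*Proof.* Assume $D\ge3$, and use the inner product of $\Sigma$. For $j=1,2,3$, let $v_j$ maximize $\rho$ among unit vectors orthogonal to $v_1,\dots,v_{j-1}$. Put $\rho_j=\rho(v_j)$.

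On that orthogonal complement, a norming functional of $\rho$ at $v_j$ has Euclidean norm at most $\rho_j$ and takes the value $\rho_j$ at $v_j$. It must therefore equal $\rho_j\langle v_j,\cdot\rangle_\Sigma$. So $\rho(v)\ge\rho_j|\langle v_j,v\rangle_\Sigma|$ on the complement.

For $v=\sum_{j\le3}a_jv_j$, this and the triangle inequality give in turn
$$|a_1|\rho_1\le\rho(v),\qquad|a_2|\rho_2\le2\rho(v),\qquad|a_3|\rho_3\le4\rho(v).$$
Thus $\rho_3\|v\|_\Sigma\le\sqrt{21}\,\rho(v)$ on the span of $v_1,v_2,v_3$. Lemma 6.2 gives $\rho_3\lesssim1/\sqrt m$. The required subspace is $\{v_1,v_2\}^\perp$. ∎

### 6.3 The Hellinger Bound

**Lemma 6.4.** *For a Gaussian instance, $\rho(v)\lesssim L^2\Delta/H_v(\Delta)$ whenever $H_v(\Delta)^2\ge CDL^5$.*

*Proof.* Let $\psi=\sqrt{p_v}$, which is even and decreasing on $[0,\infty)$. The definition of prominence gives
$$g(h)\ge\sqrt{c(h)}-\sqrt{2h}\,\psi(63h)\ge\sqrt{2h}\,\big(\psi(h)-\psi(63h)\big). \tag{12}$$
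Put $h_j=2^j\Delta$, $k=\lceil\log_2N\rceil$ and
$$G=\max_{j\ge-k}\ \min(1,2^{-j})\,g(h_j).$$
We claim that $H_v(\Delta)\lesssim L^2G+1$. The claim implies $G\gtrsim H_v(\Delta)/L^2$ and, for large $C$, also $G\ge g_*$. The maximizing index then gives $\rho(v)\le h_j/g(h_j)\le\Delta/G$, as required.

To prove the claim, write $\psi=\psi_{\rm top}+\sum_{j\ge-k}\psi_j$, where
$$\psi_{\rm top}=\big(\psi-\psi(h_{-k})\big)_+,\qquad\psi_j=\big(\min(\psi,\psi(h_j))-\psi(h_{j+1})\big)_+.$$
Shifting a function $\phi$ by $\Delta$ changes it in $L^2$ by at most $\min(2\|\phi\|_2,\Delta\|\phi'\|_2)$. We bound the change in each piece.

For $j<0$, (12) gives $\|\psi_j\|_2\le\sqrt2\,G$. Next, (12) and $2\Delta\psi(\Delta)^2\le N$ give
$$\|\psi_{\rm top}\|_2\le\sqrt{c(h_{-k})}\le G+\sqrt{2h_{-k}}\Big(\psi(\Delta)+\sum_{j=-k}^{-1}\frac{G}{\sqrt{2h_j}}\Big)\le(k+1)G+1.$$

For $j\ge0$, take $t\in[h_j,h_{j+1}]$. Put $\sigma_i=\|v\|_{\Sigma_i}$ and $a_i=t^2/\sigma_i^2$. Then
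$$|\psi'(t)|=\frac{\sum_ia_i\varphi_{\sigma_i}(t)}{2t\,\psi(t)}.$$
We have $a_i\varphi_{\sigma_i}(t)\le(1+a_i)(\varphi_{\sigma_i}(t)-\varphi_{\sigma_i}(2t))$. By this and (12), the indices with $a_i\le10L$ contribute
$$\lesssim\frac Lt\big(\psi(t)-\psi(2t)\big)\lesssim L\,g(h_j)\,h_j^{-3/2}.$$
The other indices satisfy $a_i^2\varphi_{\sigma_i}(t)\lesssim1/(Nt)$. By Cauchy–Schwarz they contribute $O(t^{-3/2})$. Hence
$$\Delta\|\psi_j'\|_2\lesssim2^{-j}\big(Lg(h_j)+1\big).$$
Sum these bounds, using $2^{-j}g(h_j)\le G$ for $j\le2k$ and $g\le\sqrt N$ for $j>2k$. The claim follows. ∎

*Proof of Theorem 1.2.* Inequality (1) is Lemma 5.3. Parts (a), (b) and (c) follow from Lemma 6.1, Corollary 6.3 and Lemma 6.4.

For (2), choose a basis $w_1,\dots,w_D$ that is orthonormal for $\|\cdot\|_\Sigma$, with all but at most two vectors in the subspace of part (b). Note that $\sigma_m(w_j)\le1$. Inequality (1) implies $\mathbf E[\mathbf 1_{\mathcal E}\langle v,\hat\mu-\mu\rangle^2]\lesssim L^2\rho(v)^2$. Therefore
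$$\mathbf E\big[\mathbf 1_{\mathcal E}\|\Sigma^{-1/2}(\hat\mu-\mu)\|_2^2\big]\lesssim L^2\sum_j\rho(w_j)^2\lesssim L^2\frac Dm+L^4F(m)^2.$$
Markov's inequality finishes the proof. ∎

## 7 Proof of Theorem 1.3

Let $d=D-1$. Write samples as $(u,y)\in\mathbb R^d\times\mathbb R$, and write $e=\hat\mu-\mu=(e_u,e_y)$. The assumed guarantee implies $|\langle v,e\rangle|\le R\|v\|_\Sigma$ for all $v$. If an instance has $m$ signals for each of two matrices, both guarantees hold together with probability at least $0.8$.

### 7.1 The Terms Present for Known Covariance

Give $m$ samples covariance $I$ and the others covariance $NI$. Under the prior $\mu\sim\mathcal N(0,I)$, the posterior is Gaussian with covariance at least $I/(m+2)$. Hence $R\gtrsim\sqrt{D/m}$. This term dominates $F(m)$ when $m\ge\max(D,N/16)$, so assume $m\le N/16$ from now on.

The second term follows from the construction of [LY20]. Put $\alpha=2m/N$ and $\tau=\alpha^{-2/3}$. Let $u\sim\mathcal N(0,I)$, and independently let $y-b$ have density $(1-\alpha)\varphi_\tau+\alpha\varphi_1$. With probability at least $0.99$ there are $m$ signals for $I$.

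The Fisher information about $b$ in one sample is at most
$$\frac2{\tau^2}+4\alpha^2\int\frac{(\varphi_1')^2}{\varphi_\tau}\lesssim\tau^{-2}+\alpha^2\tau\lesssim\tau^{-2}.$$
For a small constant $c$, the data laws for $b=0$ and $b=c\tau/\sqrt N$ are thus within total variation $0.1$. This gives $R\gtrsim\tau/\sqrt N\asymp N^{1/6}m^{-2/3}$.

### 7.2 The Price of Unknown Covariance

Put $n=N-m$, $\alpha=4m/n$ and $\tau=cd/(n\alpha^2)\asymp DN/m^2$, for a small constant $c$. If $\tau<1$, then $D\sqrt N/m^2\lesssim N^{-1/2}$ and there is nothing to prove. Otherwise let $r=\sqrt{1-\tau^{-2}}$ and $\mu=(0,b)$. Draw $w$ uniformly from $\{\pm d^{-1/2}\}^d$, and set
$$\Sigma_w=\begin{pmatrix}I&rw\\rw^\top&1\end{pmatrix},\qquad\Gamma=\begin{pmatrix}\tau^{-2}I&0\\0&1\end{pmatrix}.$$
Take $m$ samples from $\mathcal N(\mu,\Gamma)$, and $n$ independent samples from
$$P_w=(1-\alpha)\,\mathcal N\big(\mu,\operatorname{diag}(I,4)\big)+\tfrac\alpha2\,\mathcal N(\mu,\Sigma_w)+\tfrac\alpha2\,\mathcal N(\mu,\Sigma_{-w}).$$

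There are $m$ signals for $\Gamma$, and with probability at least $0.99$ there are $m$ signals for $\Sigma_w$. The two guarantees give $\|e_u\|_2\le R/\tau$ and $|e_y-r\langle w,e_u\rangle|\le R/\tau$. Hence
$$\Pr\big[\,|e_y|\le2R/\tau\,\big]\ge0.79. \tag{13}$$

We next show that $w$ is undetectable. By translation, take $b=0$. Let $Q$ be the law under which $u\sim\mathcal N(0,I)$ and, independently, $y$ has density $q=(1-\alpha)\varphi_2+\alpha\varphi_1$. In terms of the orthonormal Hermite polynomials $h_k$, Mehler's formula gives
$$\frac{dP_w}{dQ}=1+\frac{\alpha\varphi_1(y)}{q(y)}\sum_{k=2,4,\dots}r^kh_k(y)\,h_k(\langle w,u\rangle).$$
Consequently
$$\mathbf E_Q\Big[\frac{dP_w}{dQ}\frac{dP_{w'}}{dQ}\Big]=1+\sum_{k=2,4,\dots}c_k\langle w,w'\rangle^k,\qquad c_k=r^{2k}\int\frac{\alpha^2\varphi_1^2h_k^2}{q}\ge0.$$
Mehler's formula on the diagonal gives
$$\sum_{k\ge0}r^{2k}h_k(y)^2=(1-r^4)^{-1/2}e^{r^2y^2/(1+r^2)}\le\tau e^{y^2/2}.$$
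Since $q\ge\varphi_2/2$, the sum $\chi=\sum_kc_k$ satisfies $\chi\lesssim\alpha^2\tau\int e^{-3y^2/8}dy\lesssim\alpha^2\tau$.

The overlap $\langle w,w'\rangle$ of two independent draws is sub-Gaussian with variance parameter $1/d$. Therefore
$$1+\chi^2\big(\mathbf E_wP_w^{\otimes n}\,\big\|\,Q^{\otimes n}\big)\le\mathbf E\,e^{n\chi\langle w,w'\rangle^2}\le(1-2n\chi/d)^{-1/2}\le1.01$$
for small $c$. Replacing $\mathbf E_wP_w^{\otimes n}$ by $Q^{\otimes n}$ thus costs at most $0.05$ in total variation, for any $b$.

After this replacement, convexity bounds the Kullback–Leibler divergence between the hypotheses $b=0$ and $b=0.1/\sqrt N$ by $0.005$. By Pinsker's inequality, the two original data laws are within total variation $0.15$. If $2R/\tau<0.05/\sqrt N$, then (13) gives a test whose error probabilities sum to at most $0.42$, a contradiction. Hence
$$R\gtrsim\tau/\sqrt N\asymp D\sqrt N/m^2.$$

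This argument uses only the directions $(w,0)$ and $(-rw,1)$, and the construction from [LY20] uses only one direction. So the factor $F(m)$ in Theorem 1.2(a) is also necessary when $m\le N/16$.

### 7.3 Fewer Signals than Dimensions

Let $m\le d$ and $N\ge2m$. Take $\mu=(0,b)$ and draw $\beta\sim\mathcal N(0,T^2I_d)$. Generate $m$ samples as $u\sim\mathcal N(0,I)$ and $y=b+\langle\beta,u\rangle+\mathcal N(0,1)$. Give the remaining samples covariance $\operatorname{diag}(T^{-4}I,T^2)$.

The two guarantees give $|e_y-\langle\beta,e_u\rangle|\le R$ and $\|e_u\|_2\le R/T^2$. As $T\to\infty$, it follows that $|e_y|\le2R$ with probability at least $0.8-o(1)$.

Let $U$ have the first $m$ vectors $u_i$ as rows. Almost surely $UU^\top$ is invertible. Given all the $u_i$, the vector of the $y_i$ is Gaussian with mean $b\mathbf 1$ and covariance at least $T^2\operatorname{diag}(UU^\top,I)$. So the total variation between $b=0$ and $b=5R+1$ tends to zero, a contradiction. ∎

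## 8 Proof of Theorem 1.4

In the problem $\mathrm{CLWE}_{\beta,\gamma}$, one receives independent pairs $(y,r)\in\mathbb R^n\times[-1/2,1/2)$ with $y\sim\mathcal N(0,I/2\pi)$, and must distinguish two cases.

- *Null:* $r$ is uniform and independent of $y$.
- *Planted:* $r=\gamma\langle w,y\rangle+\xi\bmod1$, where $\xi\sim\mathcal N(0,\beta^2/2\pi)$ and $w$ is one uniformly random unit vector shared by all pairs.

We use the same model of computation on real inputs as [BRST21].

**Assumption 8.1.** *For every constant $c>0$, with $\gamma=2\sqrt n$ and $\beta=n^{-c}$, no polynomial-time algorithm solves $\mathrm{CLWE}_{\beta,\gamma}$ with advantage $1/4$ for all large $n$.*

For $\gamma\ge2\sqrt n$ and polynomially bounded $\gamma/\beta$, Bruna, Regev, Song and Tang [BRST21] give a polynomial-time quantum reduction to this problem from worst-case GapSVP and SIVP with approximation factor $\tilde O(n/\beta)$. See [GVV22] for a classical reduction from LWE.

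*Proof of Theorem 1.4.* Given $n$, let $D=\lceil n^{1/\epsilon}\rceil$ and $\delta=(200N)^{-2}$. Let $\beta=n^{-c}$, where the constant $c$ is large in terms of $\epsilon,a,k$. Write $\mathbf e$ for the last coordinate vector of $\mathbb R^D$.

**The reduction.** Draw $\lfloor N/2\rfloor$ pairs $(y_i,r_i)$, and pad them with zeros to form $w_i=(y_i,0,r_i)\in\mathbb R^D$. For the remaining indices, put $w_i=\mathbf e$. Choose $b\in\{0,\delta\}$ uniformly, let $\mu=b\mathbf e$, and set
$$x_i=\mu+t_iw_i+\beta g_i,$$
with independent $t_i\sim\mathcal N(0,1)$ and $g_i\sim\mathcal N(0,I_D)$. Given $b$ and the $w_i$, this is a Gaussian instance with $\Sigma_i=w_iw_i^\top+\beta^2I$. Run the estimator, and accept if the last coordinate of $\hat\mu$ is within distance less than $\delta/2$ of $b$.

**The null case.** Condition on all the $y_i,t_i,g_i$. For $i\le N/2$, the last coordinate of $x_i$ is uniform on an interval of length $|t_i|$. Changing $b$ by $\delta$ therefore changes the law of this sample by at most $\mathbf E\min(1,\delta/|t_i|)\le2\sqrt\delta$ in total variation. Each other sample changes by at most $\delta$. The total is at most $2N\sqrt\delta=0.01$, so we accept with probability at most $0.505$.

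**The planted case.** Let $G$ be the set of $i\le N/2$ with $|\gamma\langle w,y_i\rangle|\le1/4$ and $|\xi_i|\le\beta$. Each index belongs to $G$ independently with probability $\gtrsim n^{-1/2}$. Since $m\le\lceil N/n\rceil$, we have $|G|\ge m$ with probability $1-o(1)$.

For $i\in G$, no reduction modulo $1$ takes place. So the vector $v=(\gamma w,0,-1)$ satisfies $\langle v,w_i\rangle=-\xi_i$, and
$$v^\top\Sigma_iv\le(2+\gamma^2)\beta^2\le6n\beta^2. \tag{14}$$
The instance has $m$ signals for each of
$$\Sigma=\sum_{i\in G}\Sigma_i,\qquad\Gamma=\mathbf e\mathbf e^\top+\beta^2I.$$
An estimator as in (i) meets both guarantees with probability at least $0.8$. Its error $e$ then satisfies
$$|\langle v,e\rangle|\le N^k\beta\sqrt{6nN},\qquad|\langle(w,0,0),e\rangle|\le N^k\beta.$$
Hence $|\langle\mathbf e,e\rangle|\le N^k\beta(\sqrt{6nN}+\gamma)<\delta/2$ for large $c$. We accept with probability at least $0.8-o(1)$. The advantage exceeds $1/4$, which contradicts Assumption 8.1 and proves (i).

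**Euclidean error.** For (ii), take the family of planted instances with $|G|\ge m$. The first $D-1$ coordinate directions have $\sigma_m\le\beta$, and $\sigma_m(v)\le\sqrt{6n}\,\beta$ by (14). Apply (1) and Theorem 1.2(a) to these $D$ directions. With probability at least $0.99$, Algorithm 1 has Euclidean error at most $\beta N^{O(1)}$, where the exponent does not depend on $c$. This is at most $N^{-k}$ for large $c$.

A polynomial-time estimator with error at most $10^{-5}N^{-2}<\delta/2$ on this family would make the reduction accept with probability at least $0.9-o(1)$. This again contradicts Assumption 8.1. ∎

## References

[ACLR15] P. Awasthi, M. Charikar, K. Lai, A. Risteski. Label optimal regret bounds for online local learning. COLT, 2015.

[And55] T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. Proc. AMS, 1955.

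[BRST21] J. Bruna, O. Regev, M. J. Song, Y. Tang. Continuous LWE. STOC, 2021.

[CDKL14] F. Chierichetti, A. Dasgupta, R. Kumar, S. Lattanzi. Learning entangled single-sample Gaussians. SODA, 2014.

[Chr14] P. Christiano. Online local learning via semidefinite programming. STOC, 2014.

[CS26] S. Compton, T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.

[CV24] S. Compton, G. Valiant. Near-optimal mean estimation with unknown, heteroskedastic variances. STOC, 2024.

[CV25] S. Compton, G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

[DKLP25] I. Diakonikolas, D. M. Kane, S. Liu, T. Pittas. Entangled mean estimation in high-dimensions. arXiv:2501.05425.

[DLLZ23] L. Devroye, S. Lattanzi, G. Lugosi, N. Zhivotovskiy. On mean estimation for heteroscedastic random variables. Ann. Inst. H. Poincaré Probab. Statist., 2023.

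[dlP99] V. H. de la Peña. A general class of exponential inequalities for martingales and ratios. Ann. Probab., 1999.

[GJ95] P. Goldberg, M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. Machine Learning, 1995.

[GVV22] A. Gupte, N. Vafa, V. Vaikuntanathan. Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. FOCS, 2022.

[HSS26] Y. Han, A. Shetty, J. Shkrob. An empirical Bayes perspective on heteroskedastic mean estimation. arXiv:2603.13499.

[KW60] J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. Canad. J. Math., 1960.

[LM20] G. Lugosi, S. Mendelson. Multivariate mean estimation with direction-dependent accuracy. arXiv:2010.11921.

[LY20] Y. Liang, H. Yuan. Learning entangled single-sample Gaussians in the subset-of-signals model. COLT, 2020.

[MSB+26] A. Maleki, S. Sen, S. Balakrishnan, et al. High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.

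[PJL22] A. Pensia, V. Jog, P.-L. Loh. Estimating location parameters in sample-heterogeneous distributions. Information and Inference, 2022.

[Pré73] A. Prékopa. On logarithmic concave measures and functions. Acta Sci. Math. (Szeged), 1973.

[War68] H. E. Warren. Lower bounds for approximation by nonlinear manifolds. Trans. AMS, 1968.

## Appendix A Additional Preliminaries

*Proof of Lemma 3.2.* Replace each sample outside $I$ by a dummy point that is never counted. The resulting variables are independent.

Whether a point is counted by $(A,y)$ is decided by the sign of a quadratic polynomial in $k$ parameters. Here $k\le3D+3$ in general, and $k\le3$ when $A$ is fixed. By Warren's theorem [War68, GJ95], any $2N$ points admit at most $(CN)^k$ membership patterns.

Write $n=n_I(A,y)$ and $\bar n=\mathbf E\,n=qK_P(A,y)$. Let $n'$ be the corresponding count for an independent copy of the variables. Since $\operatorname{Var}n'\le\bar n$, for each fixed $(A,y)$ we have $|\sqrt{n'}-\sqrt{\bar n}|\le2$ with probability at least $3/4$. Also $\sqrt n+\sqrt{n'}\ge\sqrt{n+n'}$. Therefore
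$$\tfrac34\Pr\big[\exists(A,y):|\sqrt n-\sqrt{\bar n}|>t+2\big]\le\Pr\big[\exists(A,y):|n-n'|>t\sqrt{n+n'}\big].$$

Swap each variable with its copy independently with probability $1/2$. This preserves the joint law and the sum $n+n'$. For a fixed membership pattern, $n-n'$ becomes a sum of at most $n+n'$ independent signs. By Hoeffding's inequality and a union bound, the right side is at most $2(CN)^ke^{-t^2/2}$. Taking $t$ to be a large multiple of $\sqrt{kL}$ proves both statements. ∎
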